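\documentclass[reqno,oneside,10pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\numberwithin{equation}{section}

\newcommand{\DA}{\mathcal{D}_A}
\newcommand{\Dh}{\widehat{\mathcal{D}}_A^{\hbar}}
\newcommand{\Mh}{\widehat{\mathcal{M}}_A^{\hbar}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ican}{\mathcal{I}_{\mathrm{can}}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Airy ideals, transvections and the Euler operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouchard, Creutzig and Joshi proved that every Airy ideal in the completed Rees Weyl algebra, in finitely or countably many variables, is the image under a stable transvection of the left ideal generated by the derivatives. We give a simpler proof. The transvection is read off from the remainder of the Euler operator modulo the ideal, which is a geometric series, and one comparison of leading terms shows that it is the right one. This replaces the order-by-order integration used in earlier proofs, and gives a closed formula for the free energy.
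\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An Airy structure is a system of differential constraints of the kind that underlies topological recursion. The notion is due to Kontsevich and Soibelman \cite{KS}; it was developed in \cite{ABCO} and extended to operators of higher order in \cite{BBCCN}. Such a system has exactly one normalized solution $Z$, its partition function. Bouchard, Creutzig and Joshi \cite{BCJ} deduced this from a structure theorem for the left ideal $\I$ generated by the constraints, which they call an Airy ideal. Their theorem \cite[Theorem 2.28]{BCJ} says that $\I=\phi(\Ican)$, where $\Ican$ is the left ideal generated by the derivatives and $\phi$ is an automorphism of a special form, called a stable transvection. In this paper we give a simpler, self-contained proof of that theorem, with the same hypotheses and the same conclusion.

\subsection{Dividing the Euler operator}

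The generators of $\I$ have the form $H_a=\hbar\partial_a+O(\hbar^2)$. Any operator can therefore be divided by them, leaving a remainder with no derivatives. Let $f$ be the remainder of $\hbar^2E$, where $E=\sum_a x_a\partial_a$ is the Euler operator. If $\I$ is to annihilate $Z=e^S$, then $\hbar^2E\cdot S=f$. Since $E$ multiplies each monomial by its degree, this tells us what $S$ must be, and we take it as the definition of $S$.

It remains to check that $H_a\cdot Z=0$. The ideal contains $\hbar^2E-f$, and commuting this element with $H_a$ shows that a term of lowest order among the $H_a\cdot Z$ would be killed by $E+1$. But $E+1$ kills no non-zero polynomial. Thus $\I$ annihilates $Z$, and the same division shows that it is the whole annihilator.

\subsection{Relation with earlier work}

The proof in \cite{BCJ}, which is also sketched in \cite{Bo}, rests on four lemmas. The first is the division just mentioned. The second constructs a bounded family of first-order operators in $\I$, and the third shows that they generate $\I$. The fourth shows that $\I$ has no non-zero element free of derivatives, by an induction that uses the Poincar\'e lemma and a new transvection at each step. We keep only the first lemma, and reprove it in a few lines.

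The shortest earlier route that we know starts from the induction of \cite[Theorem 2.4.2]{KS}, in the streamlined form of \cite[Theorem 2.10]{BCHORS} or \cite[Theorem 2.12]{BBD}. (These two papers also allow odd variables and spectator variables, respectively, which we do not consider.) At each order one conjugates the generators by the approximate solution, isolates the leading error, shows that it is a closed one-form with finitely many components, and integrates it to correct the solution. This gives the inclusion $\I\subseteq\phi(\Ican)$, and a division argument is still needed for the reverse inclusion. Our point is that the division already produces $S$, with all its degree and finiteness properties, so that the inductive construction can be dropped. There are then no approximate solutions, no conjugated generators whose boundedness must be tracked, and no one-forms to prove closed.

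The ingredients have precedents. The inverse of $E+1$ is the usual homotopy in the Poincar\'e lemma, and appears in this role in \cite{BCHORS}. Combining Virasoro or $\mathcal W$-constraints into one equation led by a grading operator is the method of \cite{Al,MMMR}, where a solution of the full system is known to exist beforehand. Solving a contracted equation, and then showing that the defect obeys a homogeneous equation with no non-zero solution, is a device familiar from Fedosov's work \cite{Fe}. In differential geometry, Bursztyn, Lima and Meinrenken \cite{BLM} obtain normal forms of involutive structures from a single Euler-like vector field, and our argument can be viewed as an analogue for left ideals. To our knowledge, the remainder of the Euler operator has not previously been used to prove the theorem.

\subsection{Outline}

Sections \ref{s:weyl} and \ref{s:transvections} recall the setting of \cite{BCJ}. The theorem is stated in Section \ref{s:airy} (Theorem \ref{t:airy}) and proved in Section \ref{s:proof}. In Section \ref{s:pf} we record the formula for the partition function (Corollary \ref{c:pf}) and work out an example. The construction of Airy ideals for $\mathcal W(\mathfrak{sp}_{2N})$ in the second part of \cite{BCJ} is an application of the theorem, and we do not revisit it.

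\section{Airy ideals}

\subsection{Rees Weyl algebra}\label{s:weyl}

Fix a finite or countably infinite set $A$, and let $\mathbb C[x_A]$ be the ring of polynomials in the variables $x_a$, $a\in A$. Multi-indices $\alpha\in\mathbb N^A$ always have finite support. A dot denotes the action of an operator on a function, and juxtaposition denotes a product.

\subsubsection{The algebra and its polynomial module}

\begin{Def}
Let $F_n\DA$ be the space of possibly infinite sums $\sum_{|\alpha|\leq n}p_\alpha\partial^\alpha$, where $p_\alpha\in\mathbb C[x_A]$ has degree at most $n-|\alpha|$. The \emph{Weyl algebra} is $\DA=\bigcup_nF_n\DA$.
\end{Def}

In particular $F_0\DA=\mathbb C$. The product is given by the Leibniz rule
\begin{equation}\label{eq:leibniz}
\Big(\sum_\alpha p_\alpha\partial^\alpha\Big)\Big(\sum_\beta q_\beta\partial^\beta\Big)
=\sum_{\alpha,\beta}\sum_{\gamma\leq\alpha}\binom{\alpha}{\gamma}\,p_\alpha\,(\partial^\gamma\cdot q_\beta)\,\partial^{\alpha-\gamma+\beta}.
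\end{equation}
The coefficient of $\partial^\delta$ on the right is a finite sum, and involves only the $q_\beta$ with $\beta\leq\delta$. We have $F_m\DA\,F_n\DA\subseteq F_{m+n}\DA$, and since the terms with $\gamma=0$ cancel in a commutator,
\begin{equation}\label{eq:comm}
[F_m\DA,F_n\DA]\subseteq F_{m+n-2}\DA.
\end{equation}

All computations take place in the algebra $\DA[[\hbar]]$. It acts on $V=\mathbb C[x_A][[\hbar]]$, and contains $V$ as the multiplication operators. We write $O(\hbar^n)$ for a series with no terms of order less than $n$ in $\hbar$.

\begin{Def}
The \emph{completed Rees Weyl algebra} and its \emph{polynomial module} are
\begin{equation}
\Dh=\prod_{n\geq0}\hbar^nF_n\DA\subset\DA[[\hbar]],\qquad \Mh=\Dh\cap V.
\end{equation}
Thus $\Mh$ consists of the series $\sum_n\hbar^np_n$ in which $p_n$ is a polynomial of degree at most $n$.
\end{Def}

\subsubsection{Infinite linear combinations}

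\begin{Def}
A family $\{P_a\}_{a\in A}$ in $\Dh$ is \emph{bounded} if, for each $n$ and $\alpha$, the coefficient of $\hbar^n\partial^\alpha$ in $P_a$ is zero for all but finitely many $a$.
\end{Def}

If $\{P_a\}$ is bounded, then by \eqref{eq:leibniz} so is $\{c_aP_a\}$ for arbitrary $c_a\in\Dh$. Hence $\sum_ac_aP_a\in\Dh$ is defined coefficient by coefficient. Modulo any power of $\hbar$, a given $v\in V$ is killed by all but finitely many of the $\hbar^n\partial^\alpha$. Therefore
\begin{equation}\label{eq:action}
\Big(\sum_ac_aP_a\Big)\cdot v=\sum_ac_a\cdot(P_a\cdot v),
\end{equation}
with finitely many non-zero terms on the right at each order in $\hbar$.

\subsubsection{The canonical ideal}

The \emph{canonical ideal} is $\Ican=\{\sum_ac_a\hbar\partial_a\mid c_a\in\Dh\}$. Choose a total order on $A$. Given $P\in\Dh$, collect its terms $\hbar^np\,\partial^\alpha$ for which $a$ is the least index in the support of $\alpha$, remove one factor $\hbar\partial_a$ from each, and call the result $c_a(P)$. The maps $c_a:\Dh\to\Dh$ are linear and lower powers of $\hbar$ by one, and
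\begin{equation}\label{eq:split}
P=P\cdot1+\sum_ac_a(P)\,\hbar\partial_a,\qquad P\cdot1\in\Mh.
\end{equation}
In particular, $\Ican$ is the annihilator of $1$ in $\Dh$.

\subsection{Transvections and twisted modules}\label{s:transvections}

\begin{Def}\label{d:transvection}
Let $S=\sum_{k\geq1}\hbar^kS_k$, where $S_k$ is a polynomial of degree at most $k+2$. The \emph{stable transvection} associated with $S$ is
\begin{equation}
\phi(P)=e^SPe^{-S}=\sum_{j\geq0}\frac{1}{j!}(\ad S)^j(P).
\end{equation}
The \emph{twisted module} ${}^\phi\Mh$ is the space $\Mh$ with the action $P\cdot_\phi v=\phi^{-1}(P)\cdot v$.
\end{Def}

By \eqref{eq:comm}, $\ad S$ preserves $\Dh$ and raises the order in $\hbar$. So $\phi$ is an automorphism of $\Dh$, whose inverse is associated with $-S$. It fixes $\Mh$ pointwise and sends $\hbar\partial_a$ to
\begin{equation}\label{eq:barH}
\bar H_a=\hbar\partial_a-\hbar\,(\partial_a\cdot S).
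\end{equation}
These are exactly the stable transvections of \cite[Section 2.4]{BCJ}, in whose notation $q^{(k+2)}=-S_k$.

\subsection{Airy ideals and partition functions}

\subsubsection{Airy ideals}\label{s:airy}

\begin{Def}[\cite{BCJ}]\label{d:airy}
A left ideal $\I\subset\Dh$ is an \emph{Airy ideal} if there is a family $\{H_a\}_{a\in A}$ in $\Dh$ such that:
\begin{enumerate}
\item $\{H_a\}_{a\in A}$ is bounded;
\item $\I=\{\sum_ac_aH_a\mid c_a\in\Dh\}$;
\item $H_a=\hbar\partial_a+O(\hbar^2)$;
\item $[\I,\I]\subseteq\hbar^2\I$.
\end{enumerate}
\end{Def}

\begin{Th}[{\cite[Theorem 2.28]{BCJ}}]\label{t:airy}
For every Airy ideal $\I\subset\Dh$ there is a stable transvection $\phi$ with $\I=\phi(\Ican)$. The cyclic left module $\Dh/\I$ is canonically isomorphic to ${}^\phi\Mh$.
\end{Th}

\subsubsection{Airy ideals and the Euler operator}\label{s:proof}

Fix $\I$ and $\{H_a\}$ as in Definition \ref{d:airy}. The proof uses two lemmas. The first is an explicit form of \cite[Lemma 2.29]{BCJ}. For $P\in\Dh$, put
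\begin{equation}\label{eq:R}
T(P)=\sum_ac_a(P)\,(\hbar\partial_a-H_a),\qquad R(P)=\sum_{k\geq0}T^k(P)\cdot1.
\end{equation}

\begin{Lem}\label{l:division}
The series $R(P)$ converges in $\Mh$, and $P-R(P)\in\I$.
\end{Lem}

\begin{proof}
The linear map $T:\Dh\to\Dh$ is defined by Condition (1), and raises the order in $\hbar$ by Condition (3). So $Q=\sum_{k\geq0}T^k(P)$ converges in $\Dh$, and $R(P)=Q\cdot1$. By \eqref{eq:split},
\[
P=Q-T(Q)=Q\cdot1+\sum_ac_a(Q)H_a.\qedhere
\]
\end{proof}

The Euler operator $E=\sum_ax_a\partial_a$ lies in $F_2\DA$, also when $A$ is infinite. Let $f=R(\hbar^2E)$. Since $E\cdot1=0$, the term $k=0$ in \eqref{eq:R} vanishes, and $f=O(\hbar^3)$. Decompose $f$ into polynomials $f_{m,n}$ homogeneous of degree $n$, and define $S$ and $Z$ by
\begin{equation}\label{eq:S}
f=\sum_{m\geq3}\sum_{n=0}^m\hbar^mf_{m,n},\qquad
S=\sum_{m\geq3}\sum_{n=1}^m\hbar^{m-2}\,\frac{f_{m,n}}{n},\qquad Z=e^S\in V.
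\end{equation}
Then $S$ has the form required in Definition \ref{d:transvection}, and $\hbar^2E\cdot S=f-f|_{x_A=0}$.

\begin{Lem}\label{l:kills}
The ideal $\I$ annihilates $Z$.
\end{Lem}

\begin{proof}
Let $K=E-(E\cdot S)$, so that $K\cdot Z=0$ and $K=E+O(\hbar)$. The operator $\hbar^2K$ differs from $\hbar^2E-f\in\I$ by the central element $f|_{x_A=0}$. Condition (4) therefore gives $\hbar^2[K,H_a]\in\hbar^2\I$, that is, $[K,H_a]\in\I$. So we can write
\begin{equation}\label{eq:key}
[K,H_a]+H_a=\sum_bg_{ab}H_b,\qquad g_{ab}\in\Dh.
\end{equation}
The left side is $O(\hbar^2)$, because $[E,\partial_a]=-\partial_a$. The coefficient of $\hbar\partial_b$ on the right side is the scalar $g_{ab}|_{\hbar=0}$. Hence $g_{ab}=O(\hbar)$.

Set $u_a=H_a\cdot Z$ and apply \eqref{eq:key} to $Z$:
\begin{equation}\label{eq:defect}
(K+1)\cdot u_a=\sum_bg_{ab}\cdot u_b.
\end{equation}
Suppose that the $u_a$ are not all zero. Let $\hbar^r$ be the lowest power that occurs in any of them, say $u_a=\hbar^rp+O(\hbar^{r+1})$ with $p\neq0$. The coefficient of $\hbar^r$ in \eqref{eq:defect} reads $(E+1)\cdot p=0$. This is impossible, since $E+1$ multiplies a monomial of degree $n$ by $n+1$. So every $u_a$ vanishes, and $\I\cdot Z=0$ by \eqref{eq:action}.
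\end{proof}

\begin{proof}[Proof of Theorem \ref{t:airy}]
Let $\phi$ be the stable transvection associated with $S$, and consider the module homomorphism that sends $1$ to $1$:
\begin{equation}
\rho:\Dh\to{}^\phi\Mh,\qquad\rho(P)=\phi^{-1}(P)\cdot1=Z^{-1}(P\cdot Z).
\end{equation}
Its kernel is $\phi(\Ican)$, since $\Ican$ is the annihilator of $1$. It is the identity on $\Mh$, and it vanishes on $\I$ by Lemma \ref{l:kills}. As $\Dh=\Mh+\I$ by Lemma \ref{l:division}, it is surjective with kernel exactly $\I$. Hence $\I=\phi(\Ican)$, and $\rho$ induces the isomorphism $\Dh/\I\cong{}^\phi\Mh$.
\end{proof}

\begin{Rem}
For an Airy ideal, the other three lemmas of \cite{BCJ} are now consequences. The properties of $\rho$ give $\I\cap\Mh=0$. The commuting first-order operators $\bar H_a$ of \eqref{eq:barH} kill $Z$, and they form a bounded family because each $S_k$ is a polynomial. Lemma \ref{l:division} does not use Condition (4), so it applies to this family as well. The last argument then shows that $\{\sum_ac_a\bar H_a\mid c_a\in\Dh\}=\ker\rho=\I$.
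\end{Rem}

\subsubsection{Partition function}\label{s:pf}

We recover the existence and uniqueness theorem of \cite{KS}, together with a formula for the solution.

\begin{Cor}\label{c:pf}
Let $\I$ be an Airy ideal. There is a unique $Z\in V$ with $\I\cdot Z=0$ and $Z|_{x_A=0}=1$, and $\I$ is its annihilator in $\Dh$. It is given by
\begin{equation}
Z=\exp\Bigg(\sum_{\substack{g\in\frac12\mathbb N,\ n\geq1\\2g-2+n>0}}\hbar^{2g-2+n}F_{g,n}\Bigg),
\end{equation}
where $nF_{g,n}$ is the homogeneous part of degree $n$ of the coefficient of $\hbar^{2g+n}$ in $\sum_{k\geq1}T^k(\hbar^2E)\cdot1$.
\end{Cor}

\begin{proof}
The formula is \eqref{eq:S} with $m=2g+n$, and the annihilator of $Z$ is $\ker\rho=\I$. Any solution $Z'$ is killed by the operators $\bar H_a=Z\,\hbar\partial_a\,Z^{-1}\in\I$. Hence $Z^{-1}Z'$ does not depend on the variables, and the normalization forces $Z'=Z$.
\end{proof}

\begin{Ex}
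Take one variable and $H=\hbar\partial-\hbar^2(x^2+\partial^2)$. Condition (4) follows from \eqref{eq:comm} and the identity $[cH,dH]=(c[H,d]-d[H,c]+[c,d]H)H$. The map $T$ discards the terms without derivatives, and in the others replaces the last $\partial$ by $\hbar(x^2+\partial^2)$. Thus
\[
T(\hbar^2E)=\hbar^3(x^3+x\partial^2),\qquad
T^2(\hbar^2E)=\hbar^4(2x^2+x^3\partial+x\partial^3),\qquad
T^3(\hbar^2E)\cdot1=\hbar^5(x^5+2x).
\]
Keeping the terms without derivatives and dividing each by its degree and by $\hbar^2$, we get
\[
S=\hbar\,\frac{x^3}{3}+\hbar^2x^2+\hbar^3\Big(\frac{x^5}{5}+2x\Big)+O(\hbar^4).
\]
This agrees with the equation $H\cdot e^S=0$, which is the Riccati equation $S'=\hbar\,(x^2+S''+(S')^2)$.
\end{Ex}

\end{document}
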